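\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumerate, hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title[Stability via a Liouville theorem]{Stability of transition semigroups via an elementary Liouville theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerlach, Gl\"uck and Kunze proved that a bounded, positive, strongly Feller semigroup converges as $t\to\infty$ if and only if its invariant measures separate its fixed functions. We give a short proof of this Tauberian theorem, of its version for absolutely continuous kernels, and of their extension of Doob's theorem. The proof uses only basic measure theory and the pigeonhole principle. It needs no regularity in time and no countability assumption on the $\sigma$-algebra.
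\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Transition semigroups and their equilibria}
The transition kernels of a Markov process, or of a parabolic equation, define a semigroup $\cT$ on bounded functions and a dual semigroup $\cS$ on measures. If these converge as $t\to\infty$, then every non-zero fixed function has non-zero integral against some invariant measure. For kernels with a smoothing property, this necessary condition is also sufficient. Gerlach \cite{G14} showed this for stochastically continuous, Markovian, strongly Feller semigroups, and Kunze \cite{K14} for sub-Markovian ones that are measurable in time. The general result is due to Gerlach, Gl\"uck and Kunze \cite[Thms.~4.1 and~5.4]{GGK}, who assume neither contractivity nor any regularity in time.

\subsection*{Earlier proofs and Doob's theorem}
The proof in \cite{GGK} divides the space of measures into the closed ideal generated by the invariant measures and the corresponding quotient. The quotient is treated with a Banach limit. On the ideal, one operator of the semigroup is shown to be AM-compact, and the convergence theorem of Gerlach and Gl\"uck \cite{GG19} is applied (see also \cite{GH}). That theorem rests on the Jacobs--de Leeuw--Glicksberg decomposition and on the structure of Banach lattices with compact order intervals. The very short proof for contractive $C_0$-semigroups in \cite{GG17} relies on the same two results.

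For the classical theorem of Doob \cite{D48} and its relatives there are direct arguments, such as those of Kulik and Scheutzow \cite{KS} and Forr\'e \cite{F26}. They concern Markov kernels with a given invariant probability measure, under hypotheses that force it to be unique, and so do not cover the Tauberian theorem.

\subsection*{Contributions of this article}
We prove the three main results of \cite{GGK} directly (Theorems~\ref{t.main}, \ref{t.feller} and~\ref{t.doob}). The first and the third are obtained without the assumption that the $\sigma$-algebra be countably generated.

The argument takes place on the side of functions. If convergence fails although the separation condition holds, there is a non-constant bounded orbit defined for all real times, and we show that no such orbit exists. The point is that \emph{the increments of the orbit generate a fixed function $h$ that dominates them}. The separation condition supplies an invariant measure that does not vanish on $h$, and division by $h$ gives a Markovian semigroup with an invariant probability measure. This one step deals both with the lack of contractivity and with the part of the space that carries no invariant measure. The Markovian case follows from a variance identity and the pigeonhole principle. No splitting theorem, structure theory of Banach lattices, Banach limit, quotient semigroup or jointly measurable density is needed.

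Several of the ideas are borrowed. The link between convergence in total variation and bounded space-time harmonic functions is classical \cite{JO, De76}, and division by $h$ is Doob's transform \cite{D57}. We pass to a limit point as in LaSalle's invariance principle. That conservation of the $L^2$-norm forces deterministic motion, and that densities make this motion atomic, is familiar from Foguel's treatment of Markov operators \cite{F69}. The insight that divisibility of time can replace continuity in time is from \cite{GG19}. The auxiliary Lemmas~\ref{l.compact}, \ref{l.monotone} and~\ref{l.feller} are known, and their short proofs are included.

\subsection*{Organization of the article}
Section~\ref{s.kernels} fixes the notation, and Section~\ref{s.liouville} contains the Liouville theorem. The Tauberian theorems are deduced in Sections~\ref{s.tauber} and~\ref{s.feller}, and the extension of Doob's theorem in Section~\ref{s.doob}. The appendix, which the main text does not use, shows that the method also yields the abstract theorem on AL-spaces from which \cite{GGK} starts.

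\section{Kernels and transition semigroups} \label{s.kernels}

Let $(\Omega,\Sigma)$ be an arbitrary measurable space. We write $B_b(\Omega)$ for the bounded measurable real functions with the supremum norm, $\cM(\Omega)$ for the finite signed measures with the total variation norm, and $\langle \nu,f\rangle=\int f\,\dx\nu$. A \emph{transition semigroup} is a family $\cT=(T_t)_{t>0}$ of operators on $B_b(\Omega)$ of the form
\[
	(T_tf)(x)=\int_\Omega f(y)\,k_t(x,\dx y), \qquad 0\le k_t(x,\cdot)\in\cM(\Omega),
\]
with $T_{s+t}=T_sT_t$ and $\sup_t\|T_t\|<\infty$. In the terminology of \cite{GGK}, this is a bounded semigroup of positive kernel operators. We put $T_0=I$. The dual semigroup $\cS=(S_t)_{t>0}$ on $\cM(\Omega)$ is given by $\langle S_t\nu,f\rangle=\langle\nu,T_tf\rangle$. The spaces of common fixed points are $\fix\cT$ and $\fix\cS$, and the latter \emph{separates} the former if for each $0\ne f\in\fix\cT$ there is $\nu\in\fix\cS$ with $\langle\nu,f\rangle\neq0$.

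By dominated convergence, $T_t$ and $\langle\nu,\cdot\rangle$ commute with pointwise limits of bounded sequences. The same holds for bounded families indexed by a real parameter tending to $\infty$, as one sees by testing along sequences. We use this without further mention.

The smoothing assumption is that, for some $t_0>0$ and some $0\le\mu\in\cM(\Omega)$,
\begin{equation} \label{AC} \tag{AC}
	k_{t_0}(x,\cdot)\ll\mu \quad\text{for all } x\in\Omega.
\end{equation}
Since $T_s\one_A=T_{s-t_0}T_{t_0}\one_A$, it implies $k_s(x,\cdot)\ll\mu$ for all $s\ge t_0$. It also gives the following compactness property, cf.\ \cite[Ch.~1, \S5]{Revuz}.

\begin{lem} \label{l.compact}
Assume \eqref{AC}. If $(f_n)$ is bounded in $B_b(\Omega)$, then $(T_{t_0}f_n)$ has a pointwise convergent subsequence.
\end{lem}

\begin{proof}
Pass to a subsequence that converges weakly in $L^2(\mu)$. As $(f_n)$ is uniformly bounded and $L^2(\mu)$ is dense in $L^1(\mu)$, the integrals $\int f_n\varphi\,\dx\mu$ converge for every $\varphi\in L^1(\mu)$. Take for $\varphi$ a density of $k_{t_0}(x,\cdot)$.
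\end{proof}

Invariant measures will be produced by monotone convergence, as in \cite[Lem.~2.6]{GGK}.

\begin{lem} \label{l.monotone}
If $\lambda\in\cM(\Omega)$ and $0\le\lambda\le S_t\lambda$ for all $t>0$, then $S_t\lambda$ converges in norm to some $\rho\in\fix\cS$ with $\rho\geq\lambda$. This applies to $\lambda=|\nu|$ whenever $\nu\in\fix\cS$.
\end{lem}

\begin{proof}
For $s<t$ one has $S_s\lambda\le S_t\lambda$, so $\|S_t\lambda-S_s\lambda\|=\|S_t\lambda\|-\|S_s\lambda\|$. These norms are increasing and bounded, so the orbit is Cauchy, and its limit is fixed. If $\nu\in\fix\cS$, then $|\nu|=|S_t\nu|\le S_t|\nu|$.
\end{proof}

\section{A Liouville theorem for entire orbits} \label{s.liouville}

A \emph{bounded entire orbit} of $\cT$ is a bounded family $(g_t)_{t\in\R}$ in $B_b(\Omega)$ such that $T_sg_t=g_{t+s}$ for all $t\in\R$ and $s>0$.

\begin{thm} \label{t.liouville}
Let $\cT$ be a transition semigroup that satisfies \eqref{AC}, and assume that $\fix\cS$ separates $\fix\cT$. Then every bounded entire orbit is constant in time.
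\end{thm}

The proof, given at the end of this section, is a reduction to the following statement about Markovian semigroups.

\begin{prop} \label{p.markov}
Let $\cT$ be a transition semigroup that satisfies \eqref{AC} and $T_t\one=\one$ for all $t$, and let $\pi\in\fix\cS$ be a probability measure. If $(g_t)$ is a bounded entire orbit, then for each $t\in\R$ one has $g_t=g_0$ $\pi$-almost everywhere.
\end{prop}

\begin{proof}
Let $\|\cdot\|_2$ be the norm of $L^2(\pi)$. For $f\in B_b(\Omega)$ and $s>0$, expanding the square and using the invariance of $\pi$ gives
\begin{equation} \label{eq.variance}
	\int_\Omega\int_\Omega\big(f(y)-T_sf(x)\big)^2\,k_s(x,\dx y)\,\pi(\dx x)=\|f\|_2^2-\|T_sf\|_2^2.
\end{equation}

\emph{Step 1: An orbit of constant norm.} By \eqref{eq.variance}, each $T_s$ is contractive for $\|\cdot\|_2$. So $\|g_t\|_2$ is monotone and has a finite limit $c$ as $t\to-\infty$. Since $g_{-n}=T_{t_0}g_{-n-t_0}$, Lemma~\ref{l.compact} yields $n_j\to\infty$ such that $g_{-n_j}$ converges pointwise to some $u\in B_b(\Omega)$. Then
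\[
	\|T_ru\|_2=\lim_{j\to\infty}\|g_{r-n_j}\|_2=c\qquad\text{for all } r\ge0.
\]
It suffices to show that $T_\tau u=u$ $\pi$-a.e.\ for each $\tau>0$, because then, for each $t\in\R$,
\[
	\|g_t-u\|_2=\|T_{t+n_j}(g_{-n_j}-u)\|_2\le\|g_{-n_j}-u\|_2\to0 .
\]

\emph{Step 2: Countably many paths.} Fix $\tau>0$ and let $D=\tau\Q\cap[0,\infty)$. Assign to $x\in\Omega$ the path $\gamma(x)=(T_ru(x))_{r\in D}\in\R^D$, and for $s\in D$ let $\theta_s$ be the shift $(\theta_s\omega)(r)=\omega(r+s)$ on $\R^D$. For $f=T_ru$ the right-hand side of \eqref{eq.variance} vanishes. As $D$ is countable, it follows that for $0<s\in D$ and $\pi$-a.e.\ $x$,
\begin{equation} \label{eq.deterministic}
	\gamma(y)=\theta_s\gamma(x)\quad\text{for $k_s(x,\cdot)$-a.e.\ } y.
\end{equation}
For such $x$ and any $\omega\in\R^D$, the measurable set $\{\gamma=\omega\}$ has $k_s(x,\cdot)$-measure $1$ if $\theta_s\gamma(x)=\omega$, and $0$ otherwise. Integration against $\pi$ gives
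\begin{equation} \label{eq.stationary}
	\pi\{\gamma=\omega\}=\pi\{\theta_s\gamma=\omega\}\qquad(\omega\in\R^D,\ s\in D).
\end{equation}
The set $W$ of all $\omega$ with $\mu\{\gamma=\omega\}>0$ is countable, since $\mu$ is finite. Choose $s\in D$ with $s\geq t_0$. Then \eqref{eq.deterministic} and $k_s(x,\cdot)\ll\mu$ show that $\theta_s\gamma\in W$ $\pi$-a.e. Summing \eqref{eq.stationary} over $W$, we find that $\gamma\in W$ $\pi$-a.e.

\emph{Step 3: The pigeonhole principle.} Let $\omega$ be a path with $\pi\{\gamma=\omega\}>0$. Choose $n\in\N$ with $\pi\{\gamma=\omega\}>1/n$ and put $\delta=\tau/n!$. By \eqref{eq.stationary}, the sets $\{\theta_{j\delta}\gamma=\omega\}$, $j=1,\dots,n$, cannot be pairwise disjoint. Hence $\theta_{i\delta}\gamma(x)=\omega=\theta_{j\delta}\gamma(x)$ for some $x$ and some $1\le i<j\le n$, so that $\theta_{(j-i)\delta}\,\omega=\omega$. As $j-i$ divides $n!$, this implies $\theta_\tau\omega=\omega$.

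By Step~2, $\gamma(x)$ is such a path for $\pi$-a.e.\ $x$. Evaluating $\theta_\tau\gamma(x)=\gamma(x)$ at $r=0$ gives $T_\tau u(x)=u(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.liouville}]
Suppose that the bounded entire orbit $(g_t)$ is not constant. Then, for some $\tau>0$, the bounded entire orbit $d_t=g_{t+\tau}-g_t$ is not identically zero.

\emph{Step 1: A fixed majorant.} Among the functions $\sup_{r\in R}|d_r|$ with $R\subseteq\R$ non-empty and countable, let $w$ be one with the largest $\mu$-integral. (Take the union of a maximizing sequence of sets $R$.) By maximality, $|d_t|\le w$ $\mu$-a.e.\ for each $t\in\R$. For $s\ge t_0$, condition \eqref{AC} therefore yields
\[
	|d_t|\le T_s|d_{t-s}|\le T_sw\quad\text{everywhere on }\Omega.
\]
Hence $w\le T_sw$, and so $T_rw\le T_{r+s}w$ for all $r\geq0$ and $s\ge t_0$. It follows that $T_rw$ converges pointwise to $h:=\sup_{r\geq0}T_rw$ as $r\to\infty$. Thus $h\in\fix\cT$, and $|d_t|\le h$ for all $t$. In particular $h\ne0$.

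By assumption there is $\nu\in\fix\cS$ with $\langle\nu,h\rangle\neq0$, and by Lemma~\ref{l.monotone} there is $\rho\in\fix\cS$ with $\rho\geq|\nu|$. Rescale $\rho$ so that $\langle\rho,h\rangle=1$. Then
\begin{equation} \label{eq.mass}
	\langle\rho,w\rangle=\lim_{r\to\infty}\langle\rho,T_rw\rangle=\langle\rho,h\rangle=1.
\end{equation}

\emph{Step 2: Division by $h$.} Let $X=\{h>0\}$, and extend functions on $X$ by zero. For $f\in B_b(X)$ one has $|T_t(hf)|\le\|f\|_\infty h$, so there is a unique $P_tf\in B_b(X)$ with
\[
	h\,P_tf=T_t(hf)\quad\text{on }\Omega.
\]
This identity shows that $(P_t)$ is a semigroup with $P_t\one=\one$, that the probability measure $\pi=h\rho$ on $X$ is invariant, and that $(d_t/h)$ is an entire orbit, bounded by $1$. The kernel of $P_t$ is $h(x)^{-1}h(y)\,k_t(x,\dx y)$, so \eqref{AC} holds with $\mu|_X$.

Proposition~\ref{p.markov} now gives $d_t=d_0$ $\rho$-a.e.\ on $X$ for each $t$, and outside $X$ both functions vanish. Consequently, for all $n\in\N$,
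\[
	n\,d_0=\sum_{j=0}^{n-1}d_{j\tau}=g_{n\tau}-g_0\quad\rho\text{-a.e.}
\]
The right-hand side is bounded in $n$. Hence $d_0$, and with it each $d_t$, vanishes $\rho$-a.e. Then so does $w$, which contradicts \eqref{eq.mass}.
\end{proof}

\section{The Tauberian theorem} \label{s.tauber}

For countably generated $\Sigma$, the following result is \cite[Thm.~4.1]{GGK}.

\begin{thm} \label{t.main}
Let $\cT$ be a transition semigroup on a measurable space $(\Omega,\Sigma)$ that satisfies \eqref{AC}. The following are equivalent:
\begin{enumerate}[\upshape (i)]
	\item Every orbit of $\cT$ has a $\sigma(B_b(\Omega),\cM(\Omega))$-limit in $B_b(\Omega)$ as $t\to\infty$; equivalently, every orbit converges pointwise.
	\item Every orbit of $\cS$ converges in total variation norm as $t\to\infty$.
	\item $\fix\cS$ separates $\fix\cT$.
\end{enumerate}
\end{thm}

The substance lies in the implication from (iii) to (ii). For the necessity of (iii) we use, as \cite{GGK} does, the Vitali--Hahn--Saks--Nikodym theorem: if a sequence in $\cM(\Omega)$ has a finite limit on every set in $\Sigma$, then the limit belongs to $\cM(\Omega)$ \cite[Thm.~4.6.3]{Bog}.

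\begin{proof}[Proof of Theorem~\ref{t.main}]
``(iii) $\Rightarrow$ (ii)'' Suppose that $(S_t\nu)$ is not Cauchy as $t\to\infty$. Then there are $\eps>0$, times $s_n,t_n\geq n$ and functions $f_n\in B_b(\Omega)$ with $\|f_n\|_\infty\le1$ such that $\langle S_{t_n}\nu-S_{s_n}\nu,f_n\rangle\ge\eps$ for all $n\geq1$. For $t\in\R$ and $n>-t$ put
\[
	g^n_t=T_{t_n+t}f_n-T_{s_n+t}f_n.
\]
These functions are uniformly bounded and satisfy $T_sg_t^n=g^n_{t+s}$. In particular, $g^n_{-m}=T_{t_0}g^n_{-m-t_0}$ for large $n$. By Lemma~\ref{l.compact} and a diagonal argument, there is a subsequence along which $g^n_{-m}$ converges pointwise for every $m\in\N$. For $t\in\R$ and $m>-t$, the functions $g^n_t=T_{t+m}g^n_{-m}$ then converge pointwise to some $g_t$, and $(g_t)$ is a bounded entire orbit.

By Theorem~\ref{t.liouville}, $g_0\in\fix\cT$. Every invariant measure annihilates each $g_0^n$, and hence $g_0$. So $g_0=0$ by (iii), although $\langle\nu,g_0\rangle\ge\eps$. This is a contradiction.

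``(ii) $\Rightarrow$ (i)'' This follows from $T_tf(x)=\langle S_t\delta_x,f\rangle$.

``(i) $\Rightarrow$ (iii)'' For $x\in\Omega$, the setwise limit $\rho_x$ of $k_t(x,\cdot)$ is a measure by the theorem just quoted. Uniform approximation by simple functions gives $\langle\rho_x,f\rangle=\lim_{t\to\infty}T_tf(x)$ for all $f\in B_b(\Omega)$. Hence $\rho_x\in\fix\cS$, and $\langle\rho_x,f\rangle=f(x)$ for all $f\in\fix\cT$.
\end{proof}

\section{Strongly Feller semigroups} \label{s.feller}

Now let $\Omega$ be a Polish space with its Borel $\sigma$-algebra. A kernel operator is \emph{strongly Feller} if it maps $B_b(\Omega)$ into the space $C_b(\Omega)$ of bounded continuous functions. It is \emph{ultra Feller} if, moreover, the images of bounded sets are relatively compact in the strict topology of $C_b(\Omega)$. On norm bounded sets, this is the topology of uniform convergence on compact sets \cite[Thm.~2.10.4]{Jar}. The next result is \cite[Thm.~5.4]{GGK}.

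\begin{thm} \label{t.feller}
Let $\cT$ be a transition semigroup on a Polish space $\Omega$ such that $T_{t_0}$ is strongly Feller for some $t_0>0$. The following are equivalent:
\begin{enumerate}[\upshape (i)]
	\item For every $f\in B_b(\Omega)$, the limit $Qf=\lim_{t\to\infty}T_tf$ exists pointwise.
	\item For every $f\in B_b(\Omega)$, this limit exists uniformly on compact sets and belongs to $C_b(\Omega)$.
	\item Every orbit of $\cS$ converges in total variation norm as $t\to\infty$.
	\item $\fix\cS$ separates $\fix\cT$.
\end{enumerate}
In this case, $Q$ is an ultra Feller kernel operator.
\end{thm}

Two standard observations (cf.\ \cite[Ch.~1, \S5]{Revuz}) reduce this to Theorem~\ref{t.main}.

\begin{lem} \label{l.feller}
Let $T_{t_0}$ be strongly Feller.
\begin{enumerate}[\upshape (a)]
	\item Condition \eqref{AC} holds.
	\item If a bounded sequence $(f_n)$ in $B_b(\Omega)$ converges pointwise to $f$, then $T_{t_0}f_n\to T_{t_0}f$ uniformly on compact sets.
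\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $\mu=\sum_n2^{-n}k_{t_0}(x_n,\cdot)$ for a dense sequence $(x_n)$. If $\mu(A)=0$, the continuous function $T_{t_0}\one_A$ vanishes at each $x_n$, and thus everywhere.

(b) The continuous functions $T_{t_0}\big(\sup_{m\ge n}|f_m-f|\big)$ dominate $|T_{t_0}f_n-T_{t_0}f|$ and decrease pointwise to $0$. Apply Dini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.feller}]
By Lemma~\ref{l.feller}(a) and Theorem~\ref{t.main}, assertions (i), (iii) and (iv) are equivalent. Clearly (ii) implies (i).

``(i) $\Rightarrow$ (ii)'' The function $Qf=T_{t_0}Qf$ is continuous. For any sequence $s_n\to\infty$, Lemma~\ref{l.feller}(b) with $f_n=T_{s_n-t_0}f$ shows that $T_{s_n}f\to Qf$ uniformly on compact sets.

Finally, $Q$ has the kernel $q(x,\cdot)=\lim_{t\to\infty}S_t\delta_x$. Let $B\subseteq B_b(\Omega)$ be bounded. Since $Q=T_{t_0}T_{t_0}Q$, Lemmas~\ref{l.compact} and~\ref{l.feller}(b) show that every sequence $(v_n)$ in $QB$ has a subsequence that converges uniformly on compact sets to a continuous function. Hence $v_n(x_n)-v_n(x)\to0$ whenever $x_n\to x$, which means that $QB$ is equicontinuous. By the Arzel\`a--Ascoli theorem, the bounded set $QB$ is relatively compact for uniform convergence on compact sets. So $Q$ is ultra Feller.
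\end{proof}

\section{The extension of Doob's theorem} \label{s.doob}

If the dominating measure is invariant, the separation condition is automatic. This gives \cite[Thm.~6.1]{GGK}, again on an arbitrary measurable space.

\begin{thm} \label{t.doob}
Let $\cT$ be a transition semigroup that satisfies \eqref{AC} with a measure $0\le\mu\in\fix\cS$. Then every orbit of $\cS$ converges in total variation norm as $t\to\infty$.
\end{thm}

\begin{proof}
We verify condition (iii) of Theorem~\ref{t.main}. Let $0\ne f\in\fix\cT$. As $f=T_{t_0}f$, it does not vanish $\mu$-a.e. After a change of sign, $A=\{f>0\}$ has positive measure. Put $\lambda=\one_A\mu$. Since $S_t\lambda\le\mu$ and $T_tf^+\geq f^+$,
\[
	0\le\langle\mu-S_t\lambda,f^+\rangle\le\langle\mu-\lambda,f^+\rangle=0.
\]
So $S_t\lambda$ agrees with $\mu$ on $A$, whence $S_t\lambda\geq\lambda$. By Lemma~\ref{l.monotone}, $S_t\lambda$ converges to some $\rho\in\fix\cS$, and $\langle\rho,f\rangle=\langle\lambda,f\rangle>0$.
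\end{proof}

\appendix

\section{A note on AL-spaces}

An \emph{AL-space} is a Banach lattice whose norm is additive on the positive cone, and an operator is \emph{AM-compact} if the image of each order interval is relatively compact. The following result, \cite[Thm.~2.1]{GGK}, was bypassed above. It can be proved along the same lines.

\begin{thm} \label{t.al}
Let $\cS=(S_t)_{t>0}$ be a bounded positive semigroup on an AL-space $E$ such that some $S_{t_0}$ is AM-compact. If $\fix\cS$ separates the fixed space of the adjoint semigroup $\cS^*$, then $S_t$ converges strongly as $t\to\infty$.
\end{thm}

\begin{lem} \label{l.variant}
In Proposition~\ref{p.markov}, condition \eqref{AC} may be replaced by the condition that $T_{t_0}$ maps bounded subsets of $B_b(\Omega)$ to relatively compact subsets of $L^2(\pi)$.
\end{lem}

\begin{proof}
Condition \eqref{AC} was used twice. In Step~1, a subsequence that converges in $L^2(\pi)$ serves equally well. In Step~2, it was used only to show that the law $m$ of $\gamma$ under $\pi$ is carried by a countable set. Suppose that this fails. Then the non-atomic part of $m$ has mass $a>0$, and repeated halving of this part gives Borel sets $B_n\subseteq\R^D$ with $m(B_i\triangle B_j)\geq a/2$ for $i\ne j$.

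Let $s\in D$ with $s\ge t_0$. By \eqref{eq.deterministic}, $T_s(\one_B\circ\gamma)=\one_B\circ\theta_s\gamma$ $\pi$-a.e.\ for every Borel set $B$. In particular, $\theta_s\gamma$ has law $m$. So the functions $T_s(\one_{B_n}\circ\gamma)$ have mutual distances at least $\sqrt{a/2}$ in $L^2(\pi)$, contrary to the compactness assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.al}]
Suppose that some orbit does not converge. Define $g_t^n\in E^*$ as in the proof of Theorem~\ref{t.main}, with $S_t^*$ in place of $T_t$, and let $g_t$ be the weak$^*$ limit of $g_t^n$ along a fixed free ultrafilter on $\N$. Then $(g_t)$ is a bounded entire orbit of $\cS^*$, and $g_0$ is non-zero and annihilates $\fix\cS$. Hence $g_0$ is not fixed, and for some $\tau>0$ the orbit $d_t=g_{t+\tau}-g_t$ is non-zero.

Let $w=\sup_t|d_t|$ in $E^*$; this is the weak$^*$ limit of the net of finite suprema. For $s>0$ one has $|d_t|\le S_s^*|d_{t-s}|\le S_s^*w$, so $w\le S_s^*w$. Thus $S_s^*w$ increases to a weak$^*$ limit $h\in\fix\cS^*$ with $h\geq w$. The proof of Lemma~\ref{l.monotone} is valid in $E$, so we obtain $0\le\rho\in\fix\cS$ with $\langle\rho,w\rangle=\langle\rho,h\rangle=1$, as in \eqref{eq.mass}.

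By Kakutani's theorem, $E^*=C(\Omega)$ for a compact Hausdorff space $\Omega$, and $E$ is an ideal in $E^{**}$ \cite[\S\S II.7--II.9]{Sch}. Equip $\Omega$ with its Baire $\sigma$-algebra, so that $E^{**}=\cM(\Omega)$. By the monotone class theorem, the measures $k_t(x,\cdot)=S_t^{**}\delta_x$ define a transition semigroup $\cT$ that extends $\cS^*$ and has dual $\cS^{**}$.

The operator $L^\infty(\rho)\to L^1(\rho)$ that sends $f$ to the density of $S_{t_0}(f\rho)$ is compact, since $S_{t_0}$ is AM-compact. By Schauder's theorem its adjoint is compact, that is, $T_{t_0}$ maps bounded subsets of $B_b(\Omega)$ to relatively compact subsets of $L^1(\rho)$. Define $P_t$ and $\pi$ as in Step~2 of the proof of Theorem~\ref{t.liouville}. Since
\[
	\|P_{t_0}f\|_{L^2(\pi)}^2\le\|f\|_\infty\,\|T_{t_0}(hf)\|_{L^1(\rho)},
\]
Lemma~\ref{l.variant} applies to $(P_t)$, and that step shows that each $d_t$ vanishes $\rho$-a.e. So $\rho$ annihilates all finite suprema of the $|d_t|$, and $\langle\rho,w\rangle=0$. This is a contradiction.
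\end{proof}

\begin{thebibliography}{99}

\bibitem{Bog} V.~I. Bogachev, \emph{Measure theory}, Vol.~I, Springer, Berlin, 2007.

\bibitem{De76} Y.~Derriennic, Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches al\'eatoires, \emph{Ann. Inst. H. Poincar\'e Sect. B} 12 (1976), 111--129.

\bibitem{D48} J.~L. Doob, Asymptotic properties of Markoff transition probabilities, \emph{Trans. Amer. Math. Soc.} 63 (1948), 393--421.

\bibitem{D57} J.~L. Doob, Conditional Brownian motion and the boundary limits of harmonic functions, \emph{Bull. Soc. Math. France} 85 (1957), 431--458.

\bibitem{F69} S.~R. Foguel, \emph{The ergodic theory of Markov processes}, Van Nostrand Reinhold, New York, 1969.

\bibitem{F26} P.~Forr\'e, A direct route to Markov chain convergence via asymptotic equivalence with the target, preprint, 2026, arXiv:2608.03353.

\bibitem{G14} M.~Gerlach, A Tauberian theorem for strong Feller semigroups, \emph{Arch. Math. (Basel)} 102 (2014), 245--255.

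\bibitem{GG17} M.~Gerlach and J.~Gl\"uck, On a convergence theorem for semigroups of positive integral operators, \emph{C. R. Math. Acad. Sci. Paris} 355 (2017), 973--976.

\bibitem{GG19} M.~Gerlach and J.~Gl\"uck, Convergence of positive operator semigroups, \emph{Trans. Amer. Math. Soc.} 372 (2019), 6603--6627.

\bibitem{GGK} M.~Gerlach, J.~Gl\"uck and M.~Kunze, Stability of transition semigroups and applications to parabolic equations, \emph{Trans. Amer. Math. Soc.} 376 (2023), 153--180. Results are numbered as in arXiv:2005.01430.

\bibitem{GH} J.~Gl\"uck and M.~Haase, Asymptotics of operator semigroups via the semigroup at infinity, in \emph{Positivity and noncommutative analysis}, Birkh\"auser, Cham, 2019; arXiv:1811.07955.

\bibitem{JO} B.~Jamison and S.~Orey, Markov chains recurrent in the sense of Harris, \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete} 8 (1967), 41--48.

\bibitem{Jar} H.~Jarchow, \emph{Locally convex spaces}, Teubner, Stuttgart, 1981.

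\bibitem{KS} A.~Kulik and M.~Scheutzow, A coupling approach to Doob's theorem, \emph{Rend. Lincei Mat. Appl.} 26 (2015), 83--92.

\bibitem{K14} M.~Kunze, Asymptotic behavior of strong Feller semigroups, preprint, 2014, arXiv:1411.6424.

\bibitem{Revuz} D.~Revuz, \emph{Markov chains}, 2nd ed., North-Holland, Amsterdam, 1984.

\bibitem{Sch} H.~H. Schaefer, \emph{Banach lattices and positive operators}, Springer, Berlin, 1974.

\end{thebibliography}

\end{document}
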